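\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\title{MDS Variable Generation and Secure Summation\\ with a Random Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
In secure $(K,n)$-MDS variable generation, each of $K$ users obtains one coordinate of a random MDS codeword of dimension $n$, and colluding users learn nothing beyond their own coordinates. Random Shamir sharings are the main example. Without cryptography this costs $O(K)$ bits of keys or communication, in total, for each bit that a user outputs. We ask how much can be saved by symmetric cryptography, modeled as a random oracle. Suppose $n/K$ is bounded away from $0$ and $1$, any $n-1$ users may collude, and each user reads $Q$ oracle bits per output bit. We prove that the cost $R$ satisfies $(1+R)\log^2(Q+2)=\Omega(K)$. Hence polynomial work saves at most a factor $O(\log^2K)$. The bound holds for nonlinear, adaptive and interactive schemes, even with a dealer who knows the whole oracle.

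When the cost vanishes, we find the least $Q$ exactly. For $n-1$ colluders it is $\binom{K-1}{n-1}$, so pseudorandom secret sharing with replicated seeds is optimal in this model. For every linear correlation, short keys and a random oracle achieve the same rates as uncoded groupwise keys. Secure summation with user selection is far cheaper: for $U$ selected users and $T\le U-2$ colluders, the optimum is $2(U-1)/(U-T)$.
\end{abstract}

\newpage
\section{Introduction}
Random variables $Y_1,\dots,Y_K$ are $(K,n)$-MDS when every $n$ of them are independent and determine the rest. Zhao and Sun \cite{ZS} found the smallest key from which each user can derive such variables for all $n$, and used them as masks in secure summation with user selection. Their answer is a harmonic number of key bits per output bit. With secrecy against $n-1$ colluding users, MDS variables are random threshold sharings \cite{Shamir}, a basic resource of secure multiparty computation. When $n/K$ is bounded away from $1$, the users can produce them without a dealer by exchanging $O(K)$ symbols per sharing \cite{DN}.

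All of these costs grow linearly with the output length. Practical systems avoid this by expanding short seeds with a pseudorandom generator \cite{Bonawitz}. Expansion works well for an \emph{uncoded groupwise key}, which is an independent string given whole to a group of users \cite{ZSsum,Wan}. It destroys the linear relations among coded keys. The standard way to expand MDS variables, due to Gilboa and Ishai \cite{GI} and to Cramer, Damg{\aa}rd and Ishai \cite{CDI}, therefore gives a separate seed to every group of $K-n+1$ users (see Table \ref{tab:prss}). Each user then expands $\binom{K-1}{n-1}$ seeds, which is exponential in $K$ when $n\approx K/2$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
& User 1 & User 2 & User 3\\ \hline
Expanded strings & $B,\ C$ & $A,\ C$ & $A,\ B$\\
Output & $-B-2C$ & $A-C$ & $2A+B$\\ \hline
\end{tabular}
\caption{$(3,2)$-MDS variables over $\F_5$ from three replicated seeds, secure against any one user. User $k$ outputs $A(k-1)+B(k-2)+C(k-3)$.}
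\label{tab:prss}
\end{table}

Must we choose between long keys and exponential work? We study this question with the generator replaced by a random oracle, the usual model for black-box use of symmetric cryptography \cite{IR}. The answer is essentially yes. Let $R$ be the total size of all keys and messages and let $Q$ be the number of oracle bits read by a user, both divided by the size of one user's output. Theorem \ref{thm:trade} shows that
\[
(1+R)\log^2(Q+2)=\Omega(K).
\]
So for $Q$ polynomial in $K$, the information theoretic protocol of \cite{DN} is within a factor $O(\log^2K)$ of the best possible. When $R\to0$, Theorem \ref{thm:mds} gives the optimal $Q$ exactly and shows that replicated seeds cannot be improved. Theorem \ref{thm:lin} extends this to all linear correlations and collusion patterns. Thus uncoded groupwise keys, usually adopted as a modeling assumption, describe exactly what short keys can do for these correlations.

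Zhao and Sun end their paper by observing that secure summation may differ substantially from MDS variable generation, and they give a three-user summation scheme with uncoded keys. In our model the difference is exponential. With $K=2T+1$ users and $T$ colluders, $(K,T+1)$-MDS variables need $Q=\binom{2T}{T}$, whereas any selected sum needs $Q\le T+1$ (Theorem \ref{thm:sum}).

Earlier lower bounds for expanding Shamir sharings \cite{CDI,BBG} assume that the users start from independent seeds replicated in a fixed pattern. Recent constructions for compressing correlations are given in \cite{IKR,CKM}. The work closest to Theorem \ref{thm:lin} is the preprint \cite{VOLE}. It studies pseudorandom correlation functions for vector oblivious linear evaluation, and it too handles adaptive oracle algorithms with correlated seeds. Communication lower bounds in the random oracle model for secure computation with preprocessing are derived from private information retrieval in \cite{HPY}. We know of no earlier bound for MDS variables in this model that allows keys and messages of positive rate.

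Our main tool is related to Shearer's inequality for divergence \cite{CGFS,GLSS}, which concerns fixed sets of coordinates. To handle adaptively chosen sets we use signed combinations with Chebyshev coefficients, an idea familiar from approximate inclusion--exclusion \cite{LN}. Related questions on sampling from independent inputs, without secrecy or keys, are studied in \cite{LV,AGM}.

\section{Problem Statement}
We write $[K]=\{1,\dots,K\}$, $Y_\cA=(Y_k)_{k\in\cA}$ and $y^+=\max(y,0)$. Logarithms are natural; all rates are ratios, so the unit does not matter. A field $\F_q$ is fixed. A scheme chooses a block length $N\ge1$, and we put $L=N\ln q$.

\subsection{Keys, Oracle and Rates}
The \emph{oracle} $O=(O_1,\dots,O_M)$ consists of independent uniform \emph{cells} over a finite alphabet $\Sigma$. The scheme chooses $M$ and $\Sigma$, and we put $\ell=\ln|\Sigma|$. User $k$ holds a key $Z_k$. The tuple $Z=Z_{[K]}$ takes finitely many values and may depend on $O$ in any way.

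User $k$ reads cells one at a time. The next address, and the decision to stop, are functions of $Z_k$ and the earlier answers. The \emph{view} $V_k$ consists of $Z_k$ and the pairs $(x,O_x)$ that the user read. The user's outputs are functions of $V_k$. A scheme is \emph{nonadaptive} if the set of cells read by each user is a function of $Z$.

Let $\cS_x\subset[K]$ be the random set of users who read cell $x$. Define
\begin{equation}\label{eq:rates}
R=\frac{H(Z)}{L},\qquad
r_\cS=\frac{\ell}{L}\,\E\big|\{x:\cS_x=\cS\}\big|,\qquad
Q=\frac1K\sum_{|\cS|\ge2}|\cS|\,r_\cS .
\end{equation}
We call $R$ the \emph{key rate}, $(r_\cS)_{|\cS|\ge2}$ the \emph{profile} and $Q$ the \emph{call rate}. The call rate is at most the average number of oracle bits that a user reads per output bit.

This model includes private randomness and interaction. Private coins are extra cells read by one user only, and they are not charged. For a protocol with any number of rounds, let $Z_k$ contain the dealt key and all messages received by User $k$. Then $RL$ is at most the total size of all keys and messages, with a broadcast counted once.

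Each problem below has a slack parameter $\epsilon\ge0$. A call rate or a profile is \emph{achievable with short keys} if some sequence of schemes has $R\to0$, $\epsilon\to0$, and call rates or profiles whose upper limit is at most the given one. In this limit $K$ is fixed. The optimal call rate $Q^*$ is the infimum of such call rates.

\subsection{MDS Variable Generation}
Fix a collusion threshold $T\ge0$ and levels $T<n_1<\dots<n_m\le K-1$. For each level $n$, User $k$ outputs $Y_k^n\in\F_q^N$. With $Y^n=Y^n_{[K]}$, we require
\begin{align}
\text{[Correctness]}\quad &H(Y^n\mid Y^n_\cA)\le\epsilon L, &&|\cA|=n,\label{eq:corr}\\
\text{[Security]}\quad &H(Y^n\mid V_\cT)\ge(n-|\cT|-\epsilon)L, &&|\cT|\le T.\label{eq:sec}
\end{align}
For $\epsilon=0$ these conditions say that $Y^n$ is $(K,n)$-MDS as in \cite{ZS} and that $I(Y^n;V_\cT\mid Y^n_\cT)=0$. As in \cite{ZS}, different levels may be dependent, and no linearity is assumed. Since each output has entropy at most $L$, (\ref{eq:corr}) implies
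\begin{equation}\label{eq:hinge}
H(Y^n\mid V_\cA)\le\big((n-|\cA|)^++\epsilon\big)L\qquad\text{for all }\cA\subset[K].
\end{equation}

\begin{remark}
Condition (\ref{eq:sec}) is weak, because the colluders make no additional oracle calls. The usual definition in the random oracle model limits only the number of calls made by a distinguisher. It implies that $(V_\cT,Y^n)$ is within a small statistical distance $\delta$ of an ideal pair, in which $Y^n$ is MDS and the view is simulated from $Y^n_\cT$. Continuity of conditional entropy \cite{Winter} then gives (\ref{eq:corr}) and (\ref{eq:sec}) with $\epsilon=O(K\delta+1/L)$. Our converses therefore apply under that definition. Our schemes also resist additional calls (Remark \ref{rem:seeds}).
\end{remark}

More generally, a \emph{linear correlation} is a subspace $C\subset\F_q^{e_1}\times\dots\times\F_q^{e_K}$. Let $C_\cS$ be the subspace of words that vanish at all users outside $\cS$. User $k$ outputs $Y_k\in(\F_q^{e_k})^N$. For a family $\fT$ of coalitions and $Y=Y_{[K]}$, we require
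\begin{equation}\label{eq:lin}
\Pr(Y\notin C^N)\le\epsilon,\qquad
H(Y\mid V_\cT)\ge\big(\dim C_{[K]\setminus\cT}-\epsilon\big)L\quad\text{for all }\cT\in\fT .
\end{equation}
The coalition $\cT=\emptyset$ expresses the requirement that $Y$ be uniform on $C^N$.

\subsection{Secure Summation with User Selection}
The inputs $W_1,\dots,W_K\in\F_q^N$ are uniform, mutually independent, and independent of $(Z,O)$. After the keys are dealt, the server selects a set $\cU$ of $U\ge2$ users. Each $k\in\cU$ reads cells, in a way that may also depend on $\cU$ and $W_k$, and sends the server one message $X_k$ of any length. The view $V_k$ now includes $W_k$. The server and the unselected users read no cells. We require
\begin{align}
\text{[Correctness]}\quad &H\Big(\sum_{k\in\cU}W_k\,\Big|\,X_\cU\Big)\le\epsilon L,\label{eq:scorr}\\
\text{[Security]}\quad &H(W_{\cU\setminus\cT}\mid X_\cU,V_\cT)\ge(|\cU\setminus\cT|-1-\epsilon)L,\qquad \cT\subset[K],\ |\cT|\le T.\label{eq:ssec}
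\end{align}
The call rate $Q_\cU$ is defined as in (\ref{eq:rates}), with the factor $1/U$ in place of $1/K$.

\section{Main Result}
Our main theorem holds for every block length and every key rate.

\begin{theorem}\label{thm:trade}
For every $\alpha\in(0,1/2)$ there is $c>0$ with the following property. If $\alpha K\le n\le(1-\alpha)K$, then every scheme that generates $(K,n)$-MDS variables against $T=n-1$ colluders satisfies
\begin{equation}\label{eq:trade}
(1+R+\epsilon)\ln^2(Q+2)\ge cK .
\end{equation}
Every nonadaptive scheme satisfies $(1+R+\epsilon)\ln(Q+2)\ge cK$.
\end{theorem}

In particular, if $Q=K^{O(1)}$ and $\epsilon\le1$, then $R=\Omega(K/\log^2K)$ as $K\to\infty$. A dealer who hands out the codeword achieves $R=n$ with $Q=0$. Section \ref{sec:trade} contains the proof.

\begin{theorem}\label{thm:mds}
For MDS variable generation with short keys at levels $n_1<\dots<n_m$, and with $n_0=T$,
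\begin{equation}\label{eq:Qstar}
Q^*=\sum_{i=1}^m(n_i-n_{i-1})\,\frac{\binom{K-1}{n_i-1}}{\binom{K-T}{n_i-T-1}} .
\end{equation}
\end{theorem}

The single level $n=T+1$ gives $Q^*=\binom{K-1}{T}$, the cost of the scheme of \cite{GI,CDI}. For $T=0$ and levels $1,\dots,K-1$ we get $Q^*=(K+1)/2-1/K$. For the same levels, the coded keys of \cite{ZS} have size only $1+1/2+\dots+1/(K-1)$ per user.

\begin{theorem}\label{thm:lin}
For a linear correlation $C$ and a family $\fT$, a nonnegative profile is achievable with short keys if and only if
\begin{equation}\label{eq:region}
\sum_{\cS\subset\cH:\ C_\cS\not\subset D}r_\cS\ \ge\ \dim C_\cH-\dim D
\end{equation}
for every $\cH=[K]\setminus\cT$ with $\cT\in\fT$ and every subspace $D$ with $\sum_{k\in\cH}C_{\{k\}}\subset D\subset C_\cH$. Every such profile is approached by linear schemes with $\epsilon=0$ that use the cells as uncoded groupwise keys.
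\end{theorem}

Theorems \ref{thm:mds} and \ref{thm:lin} are proved together, the converse in Section \ref{sec:conv} and the achievability in Section \ref{sec:ach}.

\begin{theorem}\label{thm:sum}
For secure summation with user selection and short keys,
\[
Q_\cU^*=\frac{2(U-1)}{U-\min(T,U-2)} .
\]
One key assignment attains this value for all $\cU$ simultaneously.
\end{theorem}

Theorem \ref{thm:sum} is the simplest of the four and is included for the comparison. It is proved in Section \ref{sec:sum}.

\section{Proof of Theorem \ref{thm:trade}}\label{sec:trade}
Cells with many readers are almost all seen by a typical coalition. So the task is to show that cells with few readers carry little information about the output. A small case shows why this should be true.

\subsection{Example: $K=3$, $n=2$, $T=1$ and $Q\ge2$}
Suppose there are no keys and $\epsilon=0$. Write $Y=Y^2$, and let $O_{-x}$ denote all cells except $x$. Given $V_3$, the cells are independent. Hence
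\[
L\overset{(\ref{eq:sec})}{\le}H(Y\mid V_3)\le\sum_x I(Y;O_x\mid V_3,O_{-x}).
\]
The set $\cS_x$ is determined by $O_{-x}$, since a user decides to read a cell before seeing it. If $3\in\cS_x$, then $O_x$ is known from $V_3$. If $|\cS_x|\le1$, then changing $O_x$ leaves two outputs unchanged, and by (\ref{eq:corr}) it leaves $Y$ unchanged. Only the event $\cS_x=\{1,2\}$ contributes, so the sum is at most $r_{\{1,2\}}L$. The same holds for the other two pairs, and $Q\ge2$.

\begin{remark}
This argument fails once the users exchange messages or the dealer reads the oracle. Changing one cell can then change $Z$, and with it every view. The general proof never changes a cell. It measures how far each cell is from uniform given the output.
\end{remark}

\subsection{General Proof: $(1+R+\epsilon)\ln^2(Q+2)\ge cK$}
Let $\nu_\cA=\sum_{\cS:\,\cS\cap\cA\ne\emptyset}r_\cS$, so that $\nu_\cA L$ is the expected size of the cells read by $\cA$. Fix a random variable $G$ that is a function of $(Z,O)$, and define
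\begin{equation}\label{eq:Delta}
\Delta_\cA=M\ell-\nu_\cA L-H(O\mid Z,G,V_\cA).
\end{equation}
This is the entropy missing from the cells that $\cA$ did not read, given $Z$, $G$ and $V_\cA$.

\begin{lemma}\label{lem:count}
For every $\cA\subset[K]$,
\begin{align}
&(\nu_\cA-R)L\le H(V_\cA\mid Z)\le\nu_\cA L,\label{eq:view}\\
&\big|\Delta_\cA-H(G\mid V_\cA)\big|\le RL.\label{eq:DeltaH}
\end{align}
\end{lemma}
\begin{proof}
Put
\[
a=\nu_\cA L-H(V_\cA\mid Z),\qquad b=M\ell-\nu_\cA L-H(O\mid Z,V_\cA).
\]
Given $Z$, run the users of $\cA$ in turn and list the value of each cell when it is first read. The list determines $V_\cA$, and the possible lists form a prefix-free set. The entropy of the list is therefore at most $\ell$ times its expected length, so $a\ge0$. Given $V_\cA$, only the unread cells are unknown, so $b\ge0$.

Since $V_\cA$ is a function of $(Z,O)$, we have $a+b=M\ell-H(O\mid Z)=I(O;Z)\le RL$. This proves (\ref{eq:view}). Also $\Delta_\cA=b+H(G\mid Z,V_\cA)$, and $0\le H(G\mid V_\cA)-H(G\mid Z,V_\cA)\le RL$. This proves (\ref{eq:DeltaH}).
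\end{proof}

For a nonnegative function $\mu$ on $\Sigma$ with mass $|\mu|=\sum_a\mu(a)$, define
\[
\Ent(\mu)=\sum_{a\in\Sigma}\mu(a)\ln\frac{|\Sigma|\,\mu(a)}{|\mu|},\qquad \Ent(0)=0.
\]
This is $|\mu|$ times the divergence of $\mu/|\mu|$ from the uniform distribution, so $0\le\Ent(\mu)\le|\mu|\ell$. It is homogeneous of degree one and, by the log-sum inequality, convex. Hence it is subadditive. The next lemma shows that negative coefficients can also be used, at a bounded price.

\begin{lemma}\label{lem:signed}
Let $\mu=\sum_i\lambda_i\mu_i$, where $\mu$ and the $\mu_i$ are nonnegative, $|\mu_i|\le|\mu|$, and the $\lambda_i$ are real. With $\Lambda=\sum_i|\lambda_i|$,
\[
\Ent(\mu)\le3\Lambda\sum_i|\lambda_i|\Ent(\mu_i).
\]
\end{lemma}
\begin{proof}
We may assume $|\mu|>0$. Then $|\mu|=\sum_i\lambda_i|\mu_i|$ forces $\Lambda\ge1$. For $u\ge-1$ let
\[
\phi(u)=(1+u)\ln(1+u)-u=u^2\int_0^1\frac{1-s}{1+su}\,ds,
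\]
and for real $u$ let $\psi(u)=\phi(|u|)$. The function $\psi$ is even and convex, with $\psi(0)=0$. The ratio $\phi(u)/u^2$ is decreasing. It equals $1$ at $u=-1$ and exceeds $1/3$ at $u=1$. Therefore
\begin{equation}\label{eq:phi}
\psi(u)\le\phi(u)\le3\psi(u)\quad(u\ge-1),\qquad \psi(\Lambda u)\le\Lambda^2\psi(u)\quad(u\in\mathbb{R}).
\end{equation}
Put $\beta(a)=|\Sigma|\mu(a)-|\mu|$, and define $\beta_i$ from $\mu_i$ in the same way. Then $\beta=\sum_i\lambda_i\beta_i$, and $\Ent(\mu)$ is the average over $a\in\Sigma$ of $|\mu|\phi(\beta(a)/|\mu|)$. At each $a$,
\[
|\mu|\,\phi\Big(\frac{\beta}{|\mu|}\Big)
\le3\Lambda^2|\mu|\,\psi\Big(\sum_i\frac{\lambda_i}{\Lambda}\frac{\beta_i}{|\mu|}\Big)
\le3\Lambda\sum_i|\lambda_i|\,|\mu|\,\psi\Big(\frac{\beta_i}{|\mu|}\Big)
\le3\Lambda\sum_i|\lambda_i|\,|\mu_i|\,\phi\Big(\frac{\beta_i}{|\mu_i|}\Big),
\]
where terms with $\mu_i=0$ are zero. The first step is (\ref{eq:phi}). The second uses that $\psi$ is even and convex. The third uses $\psi(\tau u)\le\tau\psi(u)$ for $\tau=|\mu_i|/|\mu|\le1$, and then $\psi\le\phi$. Averaging over $a$ completes the proof.
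\end{proof}

We now divide the missing entropy according to who reads each cell. Fix a coalition $\cT$ and let $\cH=[K]\setminus\cT$. A \emph{weight} is a nonnegative function $w$ on the subsets of $\cH$, extended by zero to the sets that meet $\cT$. Write $F_x^\cA=(Z,G,V_\cA,O_1,\dots,O_{x-1})$, and define
\[
\mu_x^w(a)=\E\big[w(\cS_x)\one\{O_x=a\}\,\big|\,F_x^\cT\big],\qquad J(w)=\sum_{x=1}^M\E\Ent(\mu_x^w).
\]
For $\cB\subset\cH$ let $w_\cB(\cS)=\one\{\cS\subset\cB\}$.

\begin{lemma}\label{lem:J}
The functional $J$ has the following properties.
\begin{enumerate}
\item[(a)] $J$ is convex and subadditive, and $J(w)\le L\sum_\cS w(\cS)r_\cS$.
\item[(b)] $J(w_\cB)\le\Delta_{[K]\setminus\cB}$ for all $\cB\subset\cH$, and $J(w_\cH)=\Delta_\cT$.
\item[(c)] If $w=\sum_i\lambda_iw_i$ with $0\le w_i\le w$ and $\Lambda=\sum_i|\lambda_i|$, then $J(w)\le3\Lambda\sum_i|\lambda_i|J(w_i)$.
\end{enumerate}
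\end{lemma}
\begin{proof}
The map $w\mapsto\mu_x^w$ is linear and monotone, and $\E|\mu_x^w|=\E w(\cS_x)$. So (a) follows from the properties of $\Ent$, and (c) follows from Lemma \ref{lem:signed}.

For (b), let $\cA=[K]\setminus\cB$. The chain rule gives
\[
\Delta_\cA=\sum_x\Big[\ell\Pr(\cS_x\subset\cB)-H(O_x\mid F_x^\cA)\Big].
\]
The event $\cS_x\subset\cB$ says that no user of $\cA$ read $x$, so it is determined by $V_\cA$. Outside this event, $V_\cA$ determines $O_x$. Hence the $x$th term equals $\E\Ent(\tilde\mu_x)$, where
\[
\tilde\mu_x(a)=\Pr(\cS_x\subset\cB,\ O_x=a\mid F_x^\cA).
\]
Since $\cT\subset\cA$, we have $\mu_x^{w_\cB}=\E[\tilde\mu_x\mid F_x^\cT]$. Jensen's inequality gives $J(w_\cB)\le\Delta_\cA$. When $\cB=\cH$ we have $\cA=\cT$ and $\mu_x^{w_\cB}=\tilde\mu_x$, so equality holds.
\end{proof}

The next lemma is the central step. If all cells have few readers, then enlarging the coalition slightly at random cannot remove all of the missing entropy. For $\theta\in[0,1]$, let $\cA_\theta$ be obtained from $\cT$ by adding each user of $\cH$ independently with probability $1-\theta$.

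\begin{lemma}\label{lem:cheb}
Let $j\ge1$ be an integer and $\eta=(2j+1)^{-2}$. Then
\begin{equation}\label{eq:cheb}
\Delta_\cT\le48\max_{0\le\theta\le1-\eta}\E\Delta_{\cA_\theta}+72L\sum_{\cS\subset\cH,\ |\cS|>j}r_\cS ,
\end{equation}
where the expectation is over the choice of $\cA_\theta$. For nonadaptive schemes, (\ref{eq:cheb}) also holds with $\eta=(2j+1)^{-1}$.
\end{lemma}
\begin{proof}
Let $p_\theta(\cS)=\theta^{|\cS|}$ for $\cS\subset\cH$, with $0^0=1$. This weight is the expectation of $w_{[K]\setminus\cA_\theta}$. By Lemma \ref{lem:J}(a) and (b),
\begin{equation}\label{eq:ptheta}
J(p_\theta)\le\E\Delta_{\cA_\theta}.
\end{equation}
We recover $p_1=w_\cH$ by extrapolating in $\theta$. Let $y(\theta)=2\theta/(1-\eta)-1$, and choose nodes $1-\eta=\theta_0>\dots>\theta_j=0$ with $y(\theta_i)=\cos(i\pi/j)$. The Lagrange coefficients
\[
\lambda_i=\prod_{l\ne i}\frac{1-\theta_l}{\theta_i-\theta_l}
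\]
satisfy $\sum_i\lambda_if(\theta_i)=f(1)$ for every polynomial $f$ of degree at most $j$. The sign of $\lambda_i$ is $(-1)^i$. The Chebyshev polynomial $P_j$ satisfies $P_j(\cos(i\pi/j))=(-1)^i$ and $P_j((z+z^{-1})/2)=(z^j+z^{-j})/2$. Our choice of $\eta$ gives $y(1)=(z+z^{-1})/2$ with $z=1+1/j$. Taking $f=P_j\circ y$, we get
\[
\sum_i|\lambda_i|=P_j(y(1))\le\frac{e+1}{2}<2.
\]
So the difference $w_\cH-\sum_i\lambda_ip_{\theta_i}$ vanishes on sets of size at most $j$, and its absolute value is at most $3$ everywhere. Write it as $3w_+-3w_-$, where $w_+,w_-\ge0$ and $w_++w_-\le\one\{|\cS|>j\}$. Then
\[
w_\cH=\sum_i\lambda_ip_{\theta_i}+3w_+-3w_- .
\]
Every weight on the right is at most $w_\cH$, and the absolute values of the coefficients sum to at most $8$. By Lemma \ref{lem:J}(b) and (c),
\[
\Delta_\cT=J(w_\cH)\le24\Big(2\max_iJ(p_{\theta_i})+3J(w_+)+3J(w_-)\Big).
\]
Now (\ref{eq:cheb}) follows from (\ref{eq:ptheta}) and Lemma \ref{lem:J}(a).

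In a nonadaptive scheme $\cS_x$ is a function of $Z$. Then $\mu_x^w=w(\cS_x)\mu_x^{w_\cH}$, so $J$ is additive and monotone. For $\eta=(2j+1)^{-1}$ we have $(1-\eta)^j\ge1/2$. Hence $w_\cH\le2p_{1-\eta}+\one\{\cS\subset\cH,|\cS|>j\}$, and (\ref{eq:cheb}) follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trade}]
{\it Step 1: parameters.} Let $j$ be the least positive integer with
\begin{equation}\label{eq:j}
Qe^{-\alpha j/2}\le\frac{\alpha}{4000(2j+1)^2}.
\end{equation}
Then $2j+1\le c_1\ln(Q+2)$ for some $c_1\ge1$ that depends only on $\alpha$. Take $\eta$ from Lemma \ref{lem:cheb}, using the larger value if the scheme is nonadaptive. We will show that
\begin{equation}\label{eq:goal}
1+R+\epsilon\ge\alpha K\eta/2000,
\end{equation}
which gives both claims with $c=\alpha/(2000c_1^2)$. Let $g=\lfloor\alpha K\eta/10\rfloor$. If $g=0$, then (\ref{eq:goal}) is immediate. So assume $g\ge1$, which implies $g\ge\alpha K\eta/20$.

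{\it Step 2: a coalition that sees the widely read cells.} Let $t=n-g$, so that $\alpha K/2\le t\le T$. A uniformly random set of $t$ users avoids a given $\cS$ with probability at most $(1-t/K)^{|\cS|}\le e^{-\alpha|\cS|/2}$. Also $\sum_{|\cS|\ge2}r_\cS\le KQ$. Hence some $\cT$ of size $t$ satisfies
\begin{equation}\label{eq:large}
\sum_{\cS\subset\cH,\ |\cS|>j}r_\cS\le KQe^{-\alpha j/2}\overset{(\ref{eq:j})}{\le}\frac{g}{200}.
\end{equation}
Take $G=Y^n$. By (\ref{eq:sec}) and (\ref{eq:DeltaH}),
\begin{equation}\label{eq:low}
\Delta_\cT\ge(g-\epsilon-R)L.
\end{equation}

{\it Step 3: slightly larger coalitions know the output.} Let $\theta\le1-\eta$ and $B=|\cA_\theta|-t$. Since $|\cH|\ge\alpha K$, the binomial variable $B$ has mean at least $10g$. Using $y^+\le e^{y-1}$ and $\E e^{-B}\le e^{-(1-1/e)\E B}$, we find
\[
\E(g-B)^+\le e^{g-1-6g}\le e^{-6}<1/400.
\]
By (\ref{eq:hinge}) and (\ref{eq:DeltaH}),
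\begin{equation}\label{eq:up}
\E\Delta_{\cA_\theta}\le(R+\epsilon+1/400)L.
\end{equation}

{\it Step 4: conclusion.} Substituting (\ref{eq:large}), (\ref{eq:low}) and (\ref{eq:up}) into (\ref{eq:cheb}) gives
\[
g-(R+\epsilon)\le48(R+\epsilon)+0.12+0.36g.
\]
Since $g\ge1$, we obtain $R+\epsilon\ge g/100\ge\alpha K\eta/2000$. This proves (\ref{eq:goal}).
\end{proof}

\section{Proof of Theorems \ref{thm:mds} and \ref{thm:lin}: Converse}\label{sec:conv}
Here $R$ and $\epsilon$ tend to zero, so we can afford large coefficients. We replace extrapolation by exact inclusion--exclusion. Throughout, $o(1)$ refers to a sequence of schemes with $R,\epsilon\to0$.

\subsection{Example: $K=3$, $n=2$, $T=1$ with Short Keys}
Let $\cT=\{3\}$ and $G=Y^2$. On the subsets of $\{1,2\}$,
\[
\one\{|\cS|\le1\}=w_{\{1\}}+w_{\{2\}}-w_\emptyset .
\]
By (\ref{eq:hinge}) and (\ref{eq:DeltaH}), each of $\Delta_{\{2,3\}}$, $\Delta_{\{1,3\}}$ and $\Delta_{\{1,2,3\}}$ is at most $(R+\epsilon)L$. Lemma \ref{lem:J} then gives
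\[
(1-\epsilon-R)L\le\Delta_{\{3\}}\le27(R+\epsilon)L+r_{\{1,2\}}L.
\]
So $Q\ge2-56(R+\epsilon)$, however the keys depend on the oracle.

\subsection{General Proof}
\begin{lemma}\label{lem:exact}
Let $\cH=[K]\setminus\cT$, and let $\fF$ be a nonempty family of subsets of $\cH$ that is closed under taking subsets. If $H(G\mid V_{[K]\setminus\cB})\le\delta L$ for every $\cB\in\fF$, then
\[
\sum_{\cS\subset\cH,\ \cS\notin\fF}r_\cS\ \ge\ \frac{H(G\mid V_\cT)}{L}-R-3\cdot9^K(R+\delta).
\]
\end{lemma}
\begin{proof}
Let $w$ be the indicator of $\fF$. By inclusion--exclusion,
\[
w=\sum_{\cB'\in\fF}\ \sum_{\cB\subset\cB'}(-1)^{|\cB'\setminus\cB|}\,w_\cB .
\]
There are at most $3^K$ terms. Every $\cB$ that occurs lies in $\fF$. Hence $w_\cB\le w$, and $J(w_\cB)\le(R+\delta)L$ by Lemma \ref{lem:J}(b) and (\ref{eq:DeltaH}). Lemma \ref{lem:J}(c) gives $J(w)\le3\cdot9^K(R+\delta)L$. Finally,
\[
H(G\mid V_\cT)-RL\le\Delta_\cT=J(w_\cH)\le J(w)+J(w_\cH-w),
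\]
and Lemma \ref{lem:J}(a) bounds the last term by $L\sum_{\cS\subset\cH,\,\cS\notin\fF}r_\cS$.
\end{proof}

\begin{proof}[Converse of Theorem \ref{thm:mds}]
Let $d_i=K-n_i+1$, so that $K-T\ge d_1>\dots>d_m\ge2$. Take any $\cT$ of size $T$. Apply Lemma \ref{lem:exact} with $G=Y^{n_i}$ and $\fF=\{\cB\subset\cH:|\cB|<d_i\}$. The hypothesis holds with $\delta=\epsilon$ by (\ref{eq:hinge}). With (\ref{eq:sec}) we get
\begin{equation}\label{eq:perT}
\sum_{\cS\subset\cH,\ |\cS|\ge d_i}r_\cS\ge n_i-T-o(1).
\end{equation}
A uniformly random $\cT$ avoids a set of size $s$ with probability $\pi_s=\binom{K-T}{s}/\binom{K}{s}$. For $2\le s\le K-T$, put
\[
y_s=\pi_s\sum_{|\cS|=s}r_\cS,\qquad \gamma_s=\frac{s}{K\pi_s}=\frac{\binom{K-1}{s-1}}{\binom{K-T}{s}}.
\]
Averaging (\ref{eq:perT}) over $\cT$ gives $\sum_{s\ge d_i}y_s\ge n_i-T-o(1)$. Since $\pi_s$ is nonincreasing, $\gamma_s$ increases with $s$. With the convention $\gamma_{d_{m+1}}=0$,
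\begin{align*}
Q\ge\sum_s\gamma_sy_s
&\ge\sum_{i=1}^m(\gamma_{d_i}-\gamma_{d_{i+1}})\sum_{s\ge d_i}y_s\\
&\ge\sum_{i=1}^m(\gamma_{d_i}-\gamma_{d_{i+1}})(n_i-T)-o(1)
=\sum_{i=1}^m(n_i-n_{i-1})\gamma_{d_i}-o(1).
\end{align*}
The last sum is the right side of (\ref{eq:Qstar}).
\end{proof}

\begin{remark}
For the single level $n=T+1$, the proof uses only two facts about $G$. Any $T+1$ views determine it, and it has entropy $L$ given any $T$ views. So the bound $\binom{K-1}{T}$ also holds for threshold coins and threshold pseudorandom functions, provided that the shares are combined without calling the oracle.
\end{remark}

\begin{proof}[Converse of Theorem \ref{thm:lin}]
Fix $\cT$ and $D$ as in the theorem. The family $\fF=\{\cB\subset\cH:C_\cB\subset D\}$ is closed under taking subsets. It contains every subset of $\cH$ of size at most one. Let $G$ be the coset $Y+D^N$.

If $\cB\in\fF$, two words of $C^N$ that agree outside $\cB$ differ by an element of $C_\cB^N\subset D^N$. So $Y_{[K]\setminus\cB}$ determines $G$ whenever $Y\in C^N$. By (\ref{eq:lin}) and Fano's inequality, $H(G\mid V_{[K]\setminus\cB})=o(1)L$.

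On the other hand, $H(Y\mid G)\le L\dim D$. So (\ref{eq:lin}) gives $H(G\mid V_\cT)\ge(\dim C_\cH-\dim D-\epsilon)L$. Lemma \ref{lem:exact} now yields (\ref{eq:region}) in the limit.
\end{proof}

\section{Proof of Theorems \ref{thm:mds} and \ref{thm:lin}: Achievability}\label{sec:ach}
As in \cite{GI,CDI}, each group multiplies its shared cells by codewords supported on that group. As in \cite{ZS,ZSsum}, we choose the coefficients generically over a long block.

\subsection{Example: $K=4$, $n=3$, $T=1$ and $Q=2$}
Let the pairs $\{1,2\},\{2,3\},\{3,4\},\{4,1\}$ read the cells $O_1,O_2,O_3,O_4\in\F_q$, respectively. Set
\[
(Y_1,Y_2,Y_3,Y_4)=(O_1-O_4,\ O_2-O_1,\ O_3-O_2,\ O_4-O_3).
\]
This is a uniform word with sum zero, so it is $(4,3)$-MDS. User 4 does not see $O_1$ or $O_2$. These cells multiply $(1,-1,0,0)$ and $(0,1,-1,0)$, which span the codewords that vanish at User 4. Hence User 4 learns only $Y_4$, and the other users are symmetric. Each user reads two cells, in agreement with (\ref{eq:Qstar}).

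\subsection{General Proof}
We use Rado's theorem in its rank form \cite{Rado,Oxley}. If $E_1,\dots,E_p$ are subspaces of a finite vector space, then the largest rank of a tuple $(v_1,\dots,v_p)$ with $v_i\in E_i$ is
\begin{equation}\label{eq:rado}
\min_{I\subset[p]}\Big(\dim\sum_{i\in I}E_i+p-|I|\Big).
\end{equation}

\begin{proof}[Achievability of Theorem \ref{thm:lin}]
Let the profile satisfy (\ref{eq:region}), and fix an integer $N_0\ge1$. Put $a_\cS=\lceil N_0r_\cS\rceil$ for $|\cS|\ge2$, and $a_{\{k\}}=N_0\dim C_{\{k\}}$. We seek vectors $v_{\cS,i}\in C_\cS^{N_0}$, for nonempty $\cS$ and $i\in[a_\cS]$, such that
\begin{equation}\label{eq:span}
\mathrm{span}\{v_{\cS,i}:\cS\subset\cH\}=C_\cH^{N_0}\qquad\text{for all }\cH=[K]\setminus\cT,\ \cT\in\fT.
\end{equation}
We allow the scalars to be extended to a larger field.

{\it Step 1: one coalition.} Apply (\ref{eq:rado}) to the list in which $C_\cS^{N_0}$ appears $a_\cS$ times for each nonempty $\cS\subset\cH$. Given $I$, let $D_0$ be the sum of the $C_\cS$ over the groups that occur in $I$, and let $D=D_0+\sum_{k\in\cH}C_{\{k\}}$. The singletons that do not occur in $I$ contribute at least $N_0(\dim D-\dim D_0)$ to $p-|I|$. A group with $C_\cS\not\subset D$ is not a singleton and does not occur in $I$, so it contributes at least $N_0r_\cS$. Thus the expression in (\ref{eq:rado}) is at least
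\[
N_0\Big(\dim D+\sum_{\cS\subset\cH:\ C_\cS\not\subset D}r_\cS\Big)\overset{(\ref{eq:region})}{\ge}N_0\dim C_\cH .
\]
So some choice of vectors satisfies (\ref{eq:span}) for this $\cH$.

{\it Step 2: all coalitions.} Write each $v_{\cS,i}$ in a basis of $C_\cS^{N_0}$ with indeterminate coefficients. By Step 1, for each $\cH$ some minor of order $N_0\dim C_\cH$ is a nonzero polynomial. For all large $b$, the product of these minors is nonzero at some point over $\F_{q^b}$. At that point (\ref{eq:span}) holds over $\F_{q^b}$ for all $\cH$.

{\it Step 3: the scheme.} Let $N=N_0b$ and $\Sigma=\F_q$. A basis of $\F_{q^b}$ over $\F_q$ identifies the $\F_{q^b}$-span of $C_\cS^{N_0}$ with $C_\cS^N$, for all $\cS$ at once. Group $\cS$ reads its own $a_\cS b$ cells and regards them as elements $\xi_{\cS,i}\in\F_{q^b}$. Set
\[
Y=\sum_{\cS,i}\xi_{\cS,i}\,v_{\cS,i}\in C^N .
\]
User $k$ can compute $Y_k$, since only the groups containing $k$ contribute to it. The terms with $\cS\subset\cH$ are independent of $V_\cT$, and by (\ref{eq:span}) their sum is uniform on $C_\cH^N$. Hence (\ref{eq:lin}) holds with $\epsilon=0$. The profile is $a_\cS/N_0$, which tends to $r_\cS$ as $N_0\to\infty$.
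\end{proof}

\begin{remark}\label{rem:seeds}
Short keys protect this scheme against colluders who make additional calls. Reserve $2^\kappa$ disjoint blocks of cells for each group, and give the group a uniform $\kappa$-bit seed that says which block to use. A coalition making $P$ additional calls touches the chosen block of a group disjoint from it with probability at most $P2^{-\kappa}$. Unless this happens, all the answers it gets are independent of those blocks. With $\kappa=\lceil\sqrt L\rceil$ and $b\to\infty$, the key rate tends to zero and the profile is unchanged.
\end{remark}

\begin{proof}[Achievability of Theorem \ref{thm:mds}]
Let $d_i=K-n_i+1$ as before. Set
\[
r_\cS=\frac{n_i-n_{i-1}}{\binom{K-T}{d_i}}\quad\text{if }|\cS|=d_i,
\]
and $r_\cS=0$ for all other sizes. The call rate of this profile is the right side of (\ref{eq:Qstar}).

Fix a level $n=n_l$. Let $C$ be a linear MDS code of length $K$ and dimension $n$, over an extension of $\F_q$ if necessary. For $|\cT|=T$, the code $C_\cH$ is MDS on $\cH$, with dimension $n-T$ and minimum distance $d_l$. We check (\ref{eq:region}) for a subspace $D\subset C_\cH$.

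For each $\cI\subset\cH$ of size $n-T$, consider the sets $\cS=(\cH\setminus\cI)\cup\{k\}$ with $k\in\cI$. They have size $d_l$. The corresponding spaces $C_\cS$ are independent lines, spanned by the rows of a systematic generator matrix. So at most $\dim D$ of them lie in $D$. Averaging over $\cI$, a fraction at least $1-\dim D/(n-T)$ of the $d_l$-subsets of $\cH$ have $C_\cS\not\subset D$. The same bound holds for each larger size, since $C_\cS$ grows with $\cS$. Hence
\[
\sum_{\cS\subset\cH:\ C_\cS\not\subset D}r_\cS\ge\Big(1-\frac{\dim D}{n-T}\Big)\sum_{i\le l}(n_i-n_{i-1})=n-T-\dim D .
\]
The construction above therefore gives (\ref{eq:span}) for all coalitions of size $T$.

Now let $|\cT'|<T$. The space $C_{[K]\setminus\cT'}$ is spanned by words of minimum weight. Each such word has $n-1\ge T$ zeros, so it vanishes on some $\cT\supset\cT'$ of size $T$. Thus (\ref{eq:span}) holds for $\cT'$ too, and (\ref{eq:corr}) and (\ref{eq:sec}) hold with $\epsilon=0$.

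Finally, take the same field, the same $N_0$ and the same $b$ for all levels. All levels can then use the same cells, each with its own vectors $v_{\cS,i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}
Fix $\cU$, and let $t=\min(T,U-2)$ and $h=U-t$.

\subsection{Converse}
Choose $\cT\subset\cU$ of size $t$, and let $\cH=\cU\setminus\cT$. Write $\Gamma=(Z,V_\cT)$ and $\Gamma_k=(Z,V_{\cU\setminus\{k\}})$. We bound the dual total correlation
\[
\Phi=H(V_\cH\mid\Gamma)-\sum_{k\in\cH}H(V_k\mid\Gamma_k)
\]
from both sides. This quantity is a secrecy monotone \cite{CMS}, and it is the sum of mutual informations bounded in \cite[Lemma 7]{ZS}.

{\it Step 1: lower bound.} By the chain rule,
\begin{align*}
H(V_\cH\mid\Gamma)&=H(X_\cH\mid\Gamma)+H(W_\cH\mid X_\cH,\Gamma)+H(V_\cH\mid W_\cH,X_\cH,\Gamma),\\
H(V_k\mid\Gamma_k)&=H(X_k\mid\Gamma_k)+H(W_k\mid X_k,\Gamma_k)+H(V_k\mid W_k,X_k,\Gamma_k).
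\end{align*}
Conditioning reduces entropy. So the first and third terms of the first line are at least the sums over $k\in\cH$ of the corresponding terms of the second line. The pair $(X_k,\Gamma_k)$ determines all messages and all selected inputs other than $W_k$. Hence $H(W_k\mid X_k,\Gamma_k)\le\epsilon L$ by (\ref{eq:scorr}). By (\ref{eq:ssec}), $H(W_\cH\mid X_\cH,\Gamma)\ge(h-1-\epsilon-R)L$. Therefore $\Phi\ge(h-1-o(1))L$.

{\it Step 2: upper bound.} We have
\[
\Phi=\sum_{k\in\cH}H(V_{\cU\setminus\{k\}}\mid Z)-(h-1)H(V_\cU\mid Z)-H(V_\cT\mid Z).
\]
The proof of (\ref{eq:view}) applies with $(Z,W_\cA)$ in place of $Z$, because $I(O;Z,W_\cA)=I(O;Z)$. It shows that $H(V_\cA\mid Z)$ is within $RL$ of $(|\cA|+\nu_\cA)L$. When we substitute this, the terms $|\cA|$ cancel. The coefficient of $r_\cS$ is $1$ if $\cS\subset\cH$ and $|\cS|\ge2$, and it is $0$ otherwise. With Step 1,
\begin{equation}\label{eq:sumT}
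\sum_{\cS\subset\cH,\ |\cS|\ge2}r_\cS\ge h-1-o(1).
\end{equation}

{\it Step 3: averaging.} We average over $\cT$, as is done for link loads in \cite{Sun}. A set $\cS\subset\cU$ with $|\cS|\ge2$ lies in $\cH$ with probability at most $h(h-1)/(U(U-1))$. So (\ref{eq:sumT}) gives $\sum_{|\cS|\ge2}r_\cS\ge U(U-1)/h-o(1)$, and $Q_\cU\ge2(U-1)/h-o(1)$.

\subsection{Achievability}
The words on $\cU$ with sum zero form an MDS code of dimension $U-1$. Apply the construction of Section \ref{sec:ach} to this code, with $U$ users and threshold $t$. Only pairs read cells, and the call rate is
\[
\frac{(h-1)(U-1)}{\binom h2}=\frac{2(U-1)}{h}.
\]
This recovers the pairwise key scheme of \cite[Theorem 2]{ZSsum}. User $k$ sends $X_k=W_k+Y_k$, so the messages add up to the desired sum.

If $|\cT\cap\cU|\le t$, then given $V_\cT$ the masks on $\cU\setminus\cT$ are uniform subject to their sum. The messages reveal only the sum of $W_{\cU\setminus\cT}$, and (\ref{eq:ssec}) holds with $\epsilon=0$. Otherwise $|\cU\setminus\cT|\le1$, and (\ref{eq:ssec}) is trivial. By Remark \ref{rem:seeds}, one short seed for each pair of users serves every $\cU$. \qed

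\section{Discussions}
For threshold sharings, a random oracle offers little between the two known extremes. With polynomial work per symbol, keys and communication remain within a factor $O(\log^2K)$ of the information theoretic cost. With keys and communication of vanishing rate, the work is exactly that of replicated seeds. Secure summation escapes this obstacle because its masks are spanned by words of weight two.

Theorem \ref{thm:trade} does not determine the whole tradeoff. We do not know whether polynomial $Q$ forces $R=\Omega(K)$. For bounded $R$ and $\epsilon$, the theorem gives $Q=2^{\Omega(K)}$ for nonadaptive schemes but only $Q=2^{\Omega(\sqrt K)}$ in general. Our proof of the exact value in Theorem \ref{thm:mds} needs $R$ and $\epsilon$ to be exponentially small in $K$.

The converses concern black-box use of symmetric primitives. They do not cover constructions that use the code of a generator, or that rely on structured assumptions such as those discussed in \cite{CKM}. Extending the method to a server or combiner that calls the oracle while decoding is a natural next step, since practical aggregation protocols do this to recover from dropouts \cite{Bonawitz}.

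\begin{thebibliography}{99}
\bibitem{ZS} Y. Zhao and H. Sun, ``MDS variable generation and secure summation with user selection,'' arXiv:2211.01220, 2022.
\bibitem{Shamir} A. Shamir, ``How to share a secret,'' \emph{Communications of the ACM}, vol. 22, 1979.
\bibitem{DN} I. Damg{\aa}rd and J. B. Nielsen, ``Scalable and unconditionally secure multiparty computation,'' in \emph{CRYPTO}, 2007.
\bibitem{Bonawitz} K. Bonawitz et al., ``Practical secure aggregation for privacy-preserving machine learning,'' in \emph{ACM CCS}, 2017.
\bibitem{ZSsum} Y. Zhao and H. Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' arXiv:2205.08458, 2022.
\bibitem{Wan} K. Wan, X. Yao, H. Sun, M. Ji, and G. Caire, ``On the information theoretic secure aggregation with uncoded groupwise keys,'' \emph{IEEE Transactions on Information Theory}, 2024.
\bibitem{GI} N. Gilboa and Y. Ishai, ``Compressing cryptographic resources,'' in \emph{CRYPTO}, 1999.
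\bibitem{CDI} R. Cramer, I. Damg{\aa}rd, and Y. Ishai, ``Share conversion, pseudorandom secret-sharing and applications to secure computation,'' in \emph{TCC}, 2005.
\bibitem{IR} R. Impagliazzo and S. Rudich, ``Limits on the provable consequences of one-way permutations,'' in \emph{STOC}, 1989.
\bibitem{BBG} F. Benhamouda, E. Boyle, N. Gilboa, S. Halevi, Y. Ishai, and A. Nof, ``Generalized pseudorandom secret sharing and efficient straggler-resilient secure computation,'' in \emph{TCC}, 2021.
\bibitem{IKR} Y. Ishai, H. Krawczyk, and T. Rabin, ``Compressing correlations via secret replication: PCFs from symmetric cryptography,'' in \emph{ITC}, 2026.
\bibitem{CKM} G. Couteau, A. Koch, N. Melissaris, P. Scholl, S. Servan-Schreiber, and X. Ye, ``On compressing linearly shared correlations,'' Cryptology ePrint Archive, Paper 2026/255.
\bibitem{VOLE} ``The black-box complexity of VOLE pseudorandom correlation functions over fields and rings,'' preprint, arXiv:2612.46291.
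\bibitem{HPY} A. Hoover, G. Persiano, and K. Yeo, ``On the (quantum) communication complexity of secure MPC from a random oracle,'' arXiv:2611.04052, 2026.
\bibitem{CGFS} F. Chung, R. Graham, P. Frankl, and J. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{Journal of Combinatorial Theory, Series A}, vol. 43, 1986.
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, ``A tail bound for read-$k$ families of functions,'' arXiv:1205.1478, 2012.
\bibitem{LN} N. Linial and N. Nisan, ``Approximate inclusion-exclusion,'' \emph{Combinatorica}, vol. 10, 1990.
\bibitem{LV} S. Lovett and E. Viola, ``Bounded-depth circuits cannot sample good codes,'' \emph{Computational Complexity}, vol. 21, 2012.
\bibitem{AGM} Y. Alekseev, M. G\"o\"os, K. Myasnikov, A. Riazanov, and D. Sokolov, ``Sampling permutations with cell probes is hard,'' arXiv:2512.02724, 2025.
\bibitem{Winter} A. Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' \emph{Communications in Mathematical Physics}, vol. 347, 2016.
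\bibitem{Rado} R. Rado, ``A theorem on independence relations,'' \emph{Quarterly Journal of Mathematics}, vol. 13, 1942.
\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Section 11.2. Oxford University Press, 2011.
\bibitem{CMS} N. J. Cerf, S. Massar, and S. Schneider, ``Multipartite classical and quantum secrecy monotones,'' \emph{Physical Review A}, vol. 66, 2002.
\bibitem{Sun} H. Sun, ``The capacity of interactive secure summation,'' arXiv:2610.29954, 2026.
\end{thebibliography}

\end{document}
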